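# Height distributions of two-dimensional Kardar-Parisi-Zhang interfaces depend on how fast the substrate enlarges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Kardar-Parisi-Zhang (KPZ) growth on squares of side $L=\omega t^\gamma$ have indicated that the height distribution (HD) of radial growth holds for every $\gamma>1/z$, while the spatial covariance varies with $\gamma$ and $\omega$. We study this regime analytically, for the two-dimensional KPZ equation on a uniformly stretched square, and reach different conclusions. With no scaling assumption, we prove that for strong enough noise $\mathbb E e^{ph}$ is of order $t^{-(1-p)(\gamma-1)}$ times its radial value, for $p$ in an interval below 1. Assuming that radial growth obeys the KPZ ansatz, with convergent exponential moments, we prove that any limit $\chi_\gamma$ of the rescaled height satisfies $\mathbb E e^{n\chi_\gamma}\asymp n^{-(\gamma-1)/\beta}\,\mathbb E e^{n\chi}$ for $n\ge1$, where $\chi$ is the radial variable. Hence no two values of $\gamma>1/z$ share an HD, even after a shift and a rescaling. Under the same assumption, neither the HD nor the spatial covariance depends asymptotically on $\omega$.

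## I. Introduction

The KPZ class [1] describes the large-scale fluctuations of many growing surfaces. In its growth regime, the squared roughness increases as $W_2\sim t^{2\beta}$ and the correlation length as $\xi\sim t^{1/z}$, with $z=2/(1+\beta)$. On two-dimensional (2D) substrates, simulations give $\beta\approx0.24$ and $1/z\approx0.62$ [2].

The height at a point is expected to follow the KPZ ansatz $h\simeq vt+t^\beta\chi$. Up to its scale, the law of $\chi$ is universal, but it depends on the geometry. In 1D, flat and radial growth give the GOE and GUE Tracy-Widom distributions [3]. The same splitting is observed numerically in 2D [4], where the radial HD also appears on substrates that enlarge linearly in time [5].

Carrasco and Oliveira simulated lattice models on substrates of size $L=\omega t^\gamma$, in 1D [6] and in 2D [7]. For $\gamma>1/z$ they concluded, from the skewness and kurtosis, that the HD is always the radial one. They also reported that the covariance depends on both $\gamma$ and $\omega$.

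Analytical knowledge is more limited. Escudero formulated growth equations on enlarging domains and asked when the KPZ equation decorrelates on them [8]. The closest work is that of Barraquand, Le Doussal and Rosso [9]. They mapped 1D growth with time-dependent noise to growth in a potential $x^2/t^2$, and suggested that this potential keeps the exponents but probably changes the HD. In 2D no exact solution is available, and recent rigorous constructions concern noise that is tuned to zero [10].

Is there, then, a single 2D distribution for all $\gamma>1/z$? We show that there is not. For the continuum equation, and assuming the KPZ ansatz for radial growth alone, we obtain

$$
\log\mathbb E e^{n\chi_\gamma}=\log\mathbb E e^{n\chi}-\frac{\gamma-1}{\beta}\log n+O(1),\qquad n\ge1. \tag{1}
$$

This formula separates the HDs of all values of $\gamma>1/z$. We also prove a version for large deviations that needs no scaling assumption, and we show that the dependence on $\omega$ is transient.

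The method combines the statistical tilt symmetry of directed polymers [11,12] with fractional moments and coarse graining [13]. It is guided by the picture of bound replicas [14], whose center of mass moves independently in a harmonic trap [15]. In 1D, polymers in the upper tail are known to be diffusive [16]. Our main step is a quantitative version of that fact in 2D.

Section II defines the model and derives the inequalities that we use. Sections III A, III B and III C treat the roughness, the HDs and the covariances. Section IV gives our conclusions.

## II. Model

On a periodic square of side $L(t)=\omega t^\gamma$, with $\gamma>1/2$ and $t\ge1$, we consider

$$
\partial_th+\frac\gamma t\,x\cdot\nabla h=\tfrac12\nabla^2h+\tfrac12(\nabla h)^2+\eta-\tfrac12R_t(0),\qquad h(x,1)=0. \tag{2}
$$

The term $x\cdot\nabla h$ stretches the surface without changing its heights, as the row and column duplications of Ref. [7] do on average. The other coefficients are fixed by the units and by the sign of $h$. The value $\omega=\infty$ denotes the plane.

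The noise is $\eta=\varrho*\zeta$, where $\zeta$ is a space-time white noise and $\varrho\ge0$ is a fixed smooth function supported in $|x|\le r_0$. In the plane its spatial covariance is $R\ge0$. For finite $\omega$ we restrict $\zeta$ to $[-L/2,L/2)^2$ and extend it periodically, which gives a covariance $R_t\ge R$. The two noises coincide on $|x|\le L/4$ once $L\ge4r_0$.

The Feynman-Kac formula gives $e^{h(x,t)}=Z[\mu_\gamma]$, where

$$
Z[\mu]=\int e^{\Phi(X)}\mu(dX),\qquad \Phi(X)=\int\big[\eta(X_s,s)-\tfrac12R_s(0)\big]ds. \tag{3}
$$

Here $\mu_\gamma$ is the law of $X_s=(s/t)^\gamma x+\int_s^t(s/u)^\gamma dW_u$, with $W$ a planar Brownian motion. We take $x=0$ unless stated otherwise. Each component of $X_s$ has variance

$$
K(s)=\frac{s\,[1-(s/t)^{2\gamma-1}]}{2\gamma-1}. \tag{4}
$$

On a time interval $[\tau,t]$, the Girsanov and Itô formulas give

$$
\frac{d\mu_\gamma}{d\mu_0}=\Big(\frac t\tau\Big)^{\gamma}\exp\Big[\frac{\gamma|X_t|^2}{2t}-\frac{\gamma|X_\tau|^2}{2\tau}-\frac{\gamma(\gamma-1)}2\int_\tau^t\frac{|X_s|^2}{s^2}ds\Big]. \tag{5}
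$$

Let $B_t$ be $Z[\mu]$ for the planar noise and a Brownian bridge of duration $t$. Then $\log B_t$ is the height of radial growth, up to a deterministic logarithm. Since $\mu_1$ is this bridge, the case $\gamma=1$, $\omega=\infty$ is radial growth with the noise switched off on $[0,1]$.

By the *radial ansatz* we mean that there are $v$, $\beta\in(0,1)$ and a variable $\chi$ with $P(\chi>0)>0$ such that, for every real $n$,

$$
\lim_{t\to\infty}\log\mathbb E\,e^{n(\log B_t-vt)/t^\beta}=\log\mathbb Ee^{n\chi}\equiv\varphi(n)<\infty. \tag{6}
$$

This is the usual KPZ ansatz, with convergence of exponential moments. We state explicitly where it is used.

We write $\mathbb E$ for the noise average and $\|F\|_p=(\mathbb E|F|^p)^{1/p}$. The average over paths with weight $e^\Phi d\mu/Z$ is $\langle\cdot\rangle$, and $\mathbb E_pF=\mathbb E[Z^pF]/\mathbb EZ^p$. Throughout, $0<p\le1$, the letters $C,c$ denote positive constants, and $\asymp$ means equality up to constant factors. Three standard facts will be used.

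(i) Shifting all paths by a deterministic function leaves the law of $\Phi$ unchanged.

(ii) For nonnegative variables, $\|\int F\|_p\ge\int\|F\|_p$, $(\sum F_j)^p\le\sum F_j^p$, and $\|F\|_p\ge e^{\mathbb E\log F}$.

(iii) $\mathbb EZ^p$ does not decrease if the noise is switched off in a time interval (Jensen's inequality). Nor does it decrease if the periodic noise is replaced by the planar one. The latter is Kahane's inequality [17]: lowering the covariance of $\Phi$ pointwise, with $\mathbb Ee^\Phi=1$, raises the mean of a concave function of $Z$.

Let $\mu$ be a centered Gaussian law and $l(X)$ a linear functional with variance $\sigma^2$. The measure $e^l\mu$ equals $e^{\sigma^2/2}$ times a shift of $\mu$. Hence (i) gives the exact identity

$$
\mathbb E_p\big[\langle e^l\rangle^p\big]=e^{p\sigma^2/2}. \tag{7}
$$

Applying $\langle e^{pl}\rangle\le\langle e^l\rangle^p$ and $1_{l\ge r}\le e^{\theta(l-r)}$, we obtain

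$$
\mathbb E_p\langle e^{\theta l}\rangle\le e^{\theta^2\sigma^2/2p},\qquad p\,\mathbb E_p\langle l^2\rangle\le\sigma^2,\qquad \mathbb E_p\big[\langle1_{l\ge r}\rangle^p\big]\le e^{-pr^2/2\sigma^2}. \tag{8}
$$

For bridges and for $\mu_\gamma$, an increment over a time $u$ has variance at most $Cu$. The oscillation of the path on an interval of length $\ell$ then obeys

$$
\mathbb E_p\big[\langle1_{\mathrm{osc}\,X\ge r}\rangle^p\big]\le Ce^{-cpr^2/\ell}. \tag{9}
$$

Indeed, such an oscillation forces one of the $2^k$ dyadic increments of some generation $k$ to exceed $c2^{-k/4}r$. By (ii) and (8), the left side is at most $C\sum_k2^k\exp(-c2^{k/2}pr^2/\ell)$. It is also at most 1, and (9) follows.

Next, let $Q=\sum_jl_j^2$ be a sum of squares of linear functionals, and let $|\cdot|$ denote total mass. If $\mu$ is a multiple of a centered Gaussian law and $|e^{Q/2}\mu|<\infty$, then

$$
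\frac{\mathbb EZ[e^{Q/2}\mu]^p}{|e^{Q/2}\mu|}\le\frac{\mathbb EZ[\mu]^p}{|\mu|}. \tag{10}
$$

It suffices to treat $|\mu|=1$ and a finite sum. Put $l=p^{-1/2}\sum g_jl_j$, with independent standard Gaussians $g_j$, so that $e^{Q/2}=(\mathbb E_ge^{pl})^{1/p}$. By (ii), $Z[e^{Q/2}\mu]^p\le\mathbb E_gZ[e^l\mu]^p$. Averaging over the noise with (7) produces the factor $\mathbb E_g\int e^{\sqrt p\,l}d\mu=|e^{Q/2}\mu|$, which proves (10).

Now let $\mu$ and $\nu$ be centered Gaussian laws with $d\nu/d\mu\propto e^{q/2}$. Suppose that $q$ is a quadratic form in finitely many positions plus a multiple of $\int|X_s|^2s^{-2}ds$. In independent standard coordinates of $\mu$ we have $q=\sum\kappa_jg_j^2$, with $\kappa_j<1$ and $\sum|\kappa_j|<\infty$. Dropping the negative terms and using (10) gives

$$
\mathbb EZ[\nu]^p\le C\,\mathbb EZ[\mu]^p. \tag{11}
$$

The constant depends only on the $\kappa_j$. It is therefore invariant under diffusive rescaling of time and space.

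Finally, let $Y_\ell$ be $B_{3\ell}$ with the noise kept only in the middle third. Conditioning on the positions at the junctions and using (i) and (ii), we get

$$
\mathbb EB_{\ell+\ell'}^p\ge\mathbb EB_\ell^p\;\mathbb EB_{\ell'}^p,\qquad \mathbb EY_\ell^p\le\frac{\mathbb EB_{3\ell}^p}{(\mathbb EB_\ell^p)^2}. \tag{12}
$$

Also, $e^{-pR(0)\ell/2}\le\mathbb EB_\ell^p\le1$. Thus $\Lambda(p)=\lim\ell^{-1}\log\mathbb EB_\ell^p$ exists and is convex.

## III. Results

### A. Roughness scaling

In this subsection we assume (6) and $\gamma>1/z$. We show that the height fluctuations are at most of order $t^\beta$, and that early times matter little. Specifically, for $k\ge1$, $p\le\tau^{-\beta}$, $\varepsilon>0$ and any deterministic measure $\nu$,

$$
\big\|[h(0,\tau)-v\tau]_-\big\|_k\le C_k\tau^\beta, \tag{13}
$$

$$
\mathbb E\Big[\int e^{h(x,\tau)}\nu(dx)\Big]^p\le e^{pv\tau+C_\varepsilon p\tau^\beta}\Big[\int e^{\varepsilon|x|^2/\tau}\nu(dx)\Big]^p. \tag{14}
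$$

Here $[\cdot]_-$ denotes the negative part.

*Proof of (13).* Split $[1,\tau]$ into dyadic blocks $[s,2s]$, with $s$ above a large constant, and an initial interval of bounded length. By Jensen's inequality, $h$ is at least the average over junction points of the sum of the logarithms of the block partition functions. By (i), their laws do not depend on the junction points.

Each logarithm is at least the path average of $\Phi$, which is Gaussian with mean and variance of the order of the block length. This crude bound handles the initial interval. It remains to show $\|[\log B'-vs]_-\|_k\le C_ks^\beta$, where $B'$ is the partition function of $[s,2s]$ with both ends at the origin.

Let $B$ be the planar bridge partition function of the same block, with path average $\langle\cdot\rangle$. Set $m=\max|X|$, $\pi_r=\langle1_{m>r}\rangle$ and $q=s^{-\beta}$. The Cauchy-Schwarz inequality, (9), and (6) with $n=\pm1$ give

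$$
\mathbb E\pi_r\le\mathbb E\pi_r^{q/2}\le\big(\mathbb E[B^q\pi_r^q]\;\mathbb EB^{-q}\big)^{1/2}\le Ce^{-cr^2/s^{1+\beta}}. \tag{15}
$$

In particular, $\|\langle m^2\rangle\|_k\le C_ks^{1+\beta}$.

Take $r=\min(L(s)/4,s)$, so that the periodic and planar noises agree on paths with $m\le r$. If $\pi_r\le1/2$, then (5) and Jensen's inequality give

$$
\log B'\ge\log B-C-C\langle m^2\rangle/s,
$$

which has the required size. Since $2\gamma>1+\beta$, the event $\pi_r>1/2$ has probability at most $Ce^{-cs^c}$, and on it the crude bound suffices. Summing over the blocks proves (13).

*Proof of (14).* By (iii) we may work in the plane. Take blocks $[s_j,2s_j]$ with $2s_1=\tau-1$ and $2s_{j+1}=s_j-1$, as long as $s_j\ge1$. There are $J=O(\log\tau)$ of them. By (iii) again, we may switch off the noise outside the blocks.

Let $y_j\in\mathbb R^4$ be the pair of endpoints in block $j$, and let $f(y|x)$ be their joint density given $X_\tau=x$. For $s\le u$, the covariance of $X_s/\sqrt s$ and $X_u/\sqrt u$ is at most $C(s/u)^{\gamma-1/2}$. The covariance matrix of the $y_j/\sqrt{s_j}$ thus has bounded row sums. Their means have total square at most $C|x|^2/\tau$. Each transition density is bounded, so for some $\varepsilon'>0$,

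$$
f(y|x)\le C^J\exp\Big[\frac{\varepsilon|x|^2}\tau-\varepsilon'\sum_j\frac{|y_j|^2}{s_j}\Big].
$$

Consequently,

$$
e^{h(x,\tau)}\le(C_\varepsilon\tau)^{CJ}e^{\varepsilon|x|^2/\tau}\prod_jZ[\nu_j].
$$

The law $\nu_j$ draws endpoints with weight $e^{-\varepsilon'|y_j|^2/s_j}$ and joins them as $\mu_\gamma$ does. The factors $Z[\nu_j]$ are independent.

The pair formed by $\nu_j$ and the path law of $Y_{s_j}$ is a diffusive rescaling of one fixed pair. For $q=s_j^{-\beta}$, Eqs. (11), (12) and (6) therefore give $\mathbb EZ[\nu_j]^q\le C_\varepsilon e^{qvs_j}$. Since $p\le q$,

$$
\mathbb EZ[\nu_j]^p\le\exp(pvs_j+C_\varepsilon ps_j^\beta).
$$

Finally, $\sum s_j=\tau-O(\log\tau)$, $\sum s_j^\beta\le C\tau^\beta$ and $J\log\tau\le C\tau^\beta$. This proves (14).

Taking $\tau=t$, $p=t^{-\beta}$ and $\nu=\delta_0$ in these bounds, we see that

$$
\chi_\gamma(t)=\frac{h(0,t)-vt}{t^\beta}
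$$

has bounded moments of all orders. Every sequence of times thus has a subsequence along which its law and its moments converge. We denote any such limit by $\chi_\gamma$.

Let $Z_\tau$ be $e^{h(0,t)}$ for a surface started flat at time $\tau$, and let $M_p(\tau)=\mathbb EZ_\tau^p$. Then $Z_1=Z_\tau\langle e^{h(X_\tau,\tau)}\rangle$, where $h(\cdot,\tau)$ is stationary and independent of the later noise. For $p\tau^\beta\le1$ and small $\varepsilon$, it follows that

$$
e^{-Cp\tau^\beta}\le\frac{M_p(1)}{e^{pv\tau}M_p(\tau)}\le(1+C\varepsilon)\,e^{C_\varepsilon p\tau^\beta}. \tag{16}
$$

The lower bound uses (ii) and (13). The upper bound uses (14), and then (10) with $Q=2\varepsilon|X_\tau|^2/\tau$.

### B. Height distributions

We now establish the two main results.

**Result 1 (no scaling assumption).** *If $\Lambda(p)>2\Lambda(p/2)$ for some $p\in(0,1)$, then for all $\gamma>1/2$ and all $\omega$,*

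$$
\mathbb Ee^{ph(0,t)}\asymp t^{-(1-p)(\gamma-1)}\,\mathbb EB_t^p,\qquad t\to\infty. \tag{17}
$$

*The condition holds on an interval $p_*<p<1$ whenever $\Lambda(1/2)<0$. In particular, it does so when $(\int\varrho)^2>32\pi(4+r_0)^2/3$.*

**Result 2.** *Assume (6), and let $\gamma>1/z$. For every $\omega$, every limit $\chi_\gamma$ satisfies Eq. (1). If $\gamma'>1/z$ and $\gamma'\ne\gamma$, then $\chi_\gamma$ does not have the law of $m+\sigma\chi_{\gamma'}$ for any real $m$ and $\sigma>0$.*

Both follow from one estimate in the plane. Suppose that $\tau^p\le C_0$ and that

$$
\big(\mathbb EY_\ell^{p/2}\big)^2\le C_0e^{-c_0\ell/\tau}\,\mathbb EB_\ell^p\qquad\text{for }\tau\le\ell\le t. \tag{18}
$$

This says that two separate polymers, each with half the tilt, weigh less than a single one. We claim that then

$$
\log M_p^{\gamma}(\tau)-\log M_p^{\gamma=1}(\tau)=-(1-p)(\gamma-1)\log\frac t\tau+O(1). \tag{19}
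$$

The error depends only on $C_0$, $c_0$, $\gamma$ and $\varrho$.

*Reduction to the wandering of the polymer.* Define

$$
\Theta(s)=\frac{p\,\mathbb E_p\langle|X_s|^2\rangle}{2K(s)},
$$

which lies in $[0,1]$ by (8). The function $Z^p$ is convex in the couplings of the exponent in (5), and by (10) its mean is finite near their values. We may therefore differentiate under the expectation:

$$
\partial_\gamma\log M_p^\gamma(\tau)=p\log\frac t\tau-\Theta(\tau)\frac{K(\tau)}\tau-(2\gamma-1)\int_\tau^t\Theta(s)\frac{K(s)}{s^2}ds.
$$

By (4), the last two terms add up to exactly $-\log(t/\tau)$ when $\Theta\equiv1$. Moreover, $(2\gamma-1)K(s)\le s$. Hence (19) follows if we show that

$$
1-\Theta(s)\le C(\tau/s)^{1/32}\qquad\text{for }\tau\le s\le t/2, \tag{20}
$$

uniformly for $\gamma$ in compact subsets of $(1/2,\infty)$.

*The polymer does not split.* To prove (20) we may assume that $N=s/\tau$ is large. Note that $K(s)\asymp s$, and set

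$$
w=N^{-1/16},\qquad \ell=\tau N^{3/4},\qquad a=\sqrt{K(s)/p},\qquad I=[s,s+\ell+2].
$$

Let $\hat x$ be either component of $X_s/a$. Let $G$ be the set of paths with $|X_s|\le a/w$ and oscillation at most $wa$ on $I$. With $\pi_c=\langle1_{G^c}\rangle$, Eqs. (8) and (9) give

$$
\mathbb E_p[\pi_c^p]\le Ce^{-cN^{1/8}}. \tag{21}
$$

Divide $G$ into the sets $G_i=G\cap\{iw\le\hat x<(i+1)w\}$, and put $\pi_i=\langle1_{G_i}\rangle$. We show that

$$
\mathbb E_p\big[(\pi_i\pi_j)^{p/2}\big]\le Ce^{-cN^{3/4}}\qquad\text{for }|i-j|\ge5. \tag{22}
$$

Let $\mathbb E_I$ be the average over the noise in $I$ alone, and let $Z(G_i)=Z\pi_i$. During $I$, the paths of $G_i$ and $G_j$ stay at distance at least $2wa\ge cN^{7/16}>2r_0$. Given the noise outside $I$, the weights $Z(G_i)$ and $Z(G_j)$ are therefore independent, and

$$
\mathbb E_I\big[Z(G_i)Z(G_j)\big]^{p/2}\le\big(\mathbb E_IZ(G)^{p/2}\big)^2.
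$$

Set $r=2a/w$. Let $U$ be the product of the weights of the earlier and later parts of the path, integrated over the two junction points in the disc $|x|\le r$. Let $D$ stand for factors of the form $C\ell e^{Cr^2/\ell}$, so that $D^p\le Ce^{CN^{3/8}}$. For paths in $|x|\le2r$, the density (5) on $I$ lies between $1/D$ and $D$. At this cost we may use Brownian paths on $I$.

For an upper bound, switch off the noise in the first and last units of $I$. The heat kernels of these two units are bounded by 1. The remaining kernel has duration $\ell$ and is integrated over endpoints in the disc, so its integral is at most $DY_\ell$. Thus

$$
\mathbb E_IZ(G)^{p/2}\le(DU)^{p/2}\,\mathbb EY_\ell^{p/2}.
$$

For a lower bound on $\mathbb E_IZ^p$, keep only the paths whose junction points lie in the disc and which stay within $r$ of the straight line joining them. Since $pr^2/\ell$ is large, (9) and (ii) show that this tube retains at least half of $\mathbb EB_{\ell+2}^p$. Using (i), (ii) and (12),

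$$
\mathbb E_IZ^p\ge c\,(U/D)^p\,\mathbb EB_\ell^p.
$$

Combining the last three displays with (18) gives

$$
\mathbb E_I\big[Z(G_i)Z(G_j)\big]^{p/2}\le Ce^{CN^{3/8}-c_0N^{3/4}}\,\mathbb E_IZ^p.
$$

Averaging over the remaining noise proves (22).

*The wandering is Gaussian.* Let $|\theta|\le1$. By (7), $\mathbb E_p[\langle e^{\theta\hat x/p}\rangle^p]=e^{\theta^2/2}$. The Cauchy-Schwarz inequality, (7) and (21) show that paths outside $G$ contribute at most $Ce^{-cN^{1/8}}$ to this quantity.

The rest is $T=\langle1_Ge^{\theta\hat x/p}\rangle^p$, which is at most $e^{1/w}$. For every $i$, (ii) gives

$$
T\le e^{\theta iw+5w}+e^{1/w}\sum_{j:\,|j-i|\ge5}\pi_j^p.
$$

Multiply by $\pi_i$ and sum over $i$. Since $\pi_c+\sum\pi_i=1$ and $\pi_i\pi_j^p\le(\pi_i\pi_j)^{p/2}$, we find

$$
T\le e^{6w}\langle e^{\theta\hat x}\rangle+e^{1/w}\Big[\pi_c^p+\sum_{|i-j|\ge5}(\pi_i\pi_j)^{p/2}\Big].
$$

There are $O(w^{-4})$ pairs, and $1/w=N^{1/16}$. Equations (21) and (22) then yield

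$$
\mathbb E_p\langle\cosh\theta\hat x\rangle\ge1+\theta^2/2-Cw.
$$

By (8), the left side is at most $1+\theta^2\mathbb E_p\langle\hat x^2\rangle/2+C\theta^4$. Choosing $\theta=w^{1/4}$ gives $\mathbb E_p\langle\hat x^2\rangle\ge1-Cw^{1/2}$. This is (20), and (19) is proved.

*From the plane to the square.* Consider the paths that leave $|X_s|\le L(s)/4$ at some $s\ge\tau$. Apply (8) and (9) on dyadic blocks. These paths contribute to the planar $M_p(\tau)$ a fraction at most

$$
C\sum_{j\ge0}\exp\big[-cp\,\omega^2(2^j\tau)^{2\gamma-1}\big].
$$

All other paths see the same noise in both systems. Together with (ii) and (iii), this gives

$$
\tfrac12M_p^{\rm plane}(\tau)\le M_p^{\rm square}(\tau)\le M_p^{\rm plane}(\tau) \tag{23}
$$

whenever $p\tau^{2\gamma-1}$ is large enough.

*Proof of Result 1.* Fix $p$, and fix $\tau$ so large that (23) holds. By (12), $\mathbb EY_\ell^{p/2}\le e^{[\Lambda(p/2)+o(1)]\ell}$. Thus $\Lambda(p)>2\Lambda(p/2)$ implies (18). By (ii) and (iii), the noise before the fixed time $\tau$ changes $M_p$ and $\mathbb EB_t^p$ only by bounded factors. Equation (17) now follows from (19) and (23).

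To check the condition, note that $\mathbb EB_\ell=1$ and $\mathbb EB_\ell^2\le e^{R(0)\ell}$. Convexity then gives $\Lambda(p)\ge-(1-p)R(0)$. If $\Lambda(1/2)<0$, it follows that $\Lambda(p)>2\Lambda(p/2)$ for $p$ close to 1.

For strong noise, let $\mu$ be the bridge, $Q=\int_0^\ell|X_s|^2ds$ and $Z'=Z[e^{-Q/2}\mu]$. Since $|e^{-Q/2}\mu|=\ell/\sinh\ell\ge e^{-\ell}$, Eq. (10) gives $\mathbb EB_\ell^{1/2}\le e^\ell\,\mathbb EZ'^{1/2}$. Define

$$
g=\exp\Big[-\frac8{\int\varrho}\int_0^\ell\!\int_{|x|\le4+r_0}\zeta\,dx\,ds\Big],\qquad b=\frac{32\pi(4+r_0)^2}{(\int\varrho)^2},
$$

so that $\mathbb Eg^{\pm1}=e^{b\ell}$. In $\mathbb E[gZ']$, the factor $g$ penalizes a path at rate 8 inside $|x|\le4$, and $Q/2$ does so at rate at least 8 outside. Hence $\mathbb E[gZ']\le e^{(b-8)\ell}$. The Cauchy-Schwarz inequality gives $\Lambda(1/2)\le b-3$, which completes the proof.

The property $\Lambda(1/2)<0$ is known as very strong disorder. For 2D lattice polymers it holds at every noise strength [13]. Lacoin remarks that the proof adapts to the present model [18], but we do not use this.

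*Proof of Result 2.* We first derive Zhang's relation [14] from (6):

$$
\varphi(n)\sim An^{1/\beta}\quad\text{as }n\to\infty,\qquad 0<A<\infty. \tag{24}
$$

Put $\psi(\theta)=\varphi(\theta^\beta)$. For $p=\ell^{-\beta}$ and $\ell\to\infty$, the quantity $\log\mathbb EB_{\theta\ell}^p-pv\theta\ell$ tends to $\psi(\theta)$, locally uniformly in $\theta>0$. By (12), $\psi$ is superadditive, so $\psi(\theta)/\theta$ tends to its supremum $A$. We have $A>0$ because $P(\chi>0)>0$.

To see that $A$ is finite, take a bridge $\mu$ made of $k$ blocks of length $\ell$, separated and flanked by unit intervals. Switch off the noise in those intervals. Let $Q=3\sum_j|y_j|^2/\ell$, where $y_j$ is the pair of endpoints in block $j$. The bridge stays within $\sqrt\ell$ of the origin with probability at least $C^{-k}$, so $|e^{-Q/2}\mu|\ge C^{-k}$. Bounding the transition densities by 1 gives

$$
Z[e^{-Q/2}\mu]\le(C\ell)^{Ck}\prod_jY_\ell^{(j)},
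$$

with independent copies of $Y_\ell$. Since $\ell^p\to1$, Eqs. (10) and (12) yield $\psi(k)\le k[C+\psi(3)-2\psi(1)]$. This proves (24).

Now fix $n\ge1$, and set $p=nt^{-\beta}$ and $\tau=p^{-1/\beta}$. Then $t/\tau=n^{1/\beta}$, and $\tau^p$ is bounded. Write $\theta=\ell/\tau$ and $\lambda=2^{-1/\beta}<1/2$. By (12), uniformly for $1\le\theta\le n^{1/\beta}$ as $t\to\infty$,

$$
\log\frac{(\mathbb EY_\ell^{p/2})^2}{\mathbb EB_\ell^p}\le2\psi(3\lambda\theta)-4\psi(\lambda\theta)-\psi(\theta)+o(1).
$$

By (24), the combination of $\psi$'s behaves as $-(1-2\lambda)A\theta$ for large $\theta$. Thus (18) holds for large $t$, with $C_0$ and $c_0$ independent of $n$.

Equation (23) also applies, because $p\tau^{2\gamma-1}=\tau^{2\gamma-1-\beta}$ diverges precisely when $\gamma>1/z$. Use (16) with $p\tau^\beta=1$, both for $\gamma$ and for the planar case $\gamma=1$. In the latter case, $M_p(1)/\mathbb EB_t^p\to1$ by (ii) and (iii). Equation (19) becomes

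$$
\log\mathbb Ee^{n\chi_\gamma(t)}=\varphi(n)-(1-p)\frac{\gamma-1}\beta\log n+O(1),
$$

with an error independent of $n$ once $t$ is large. The same bound for larger $n$ provides uniform integrability. Letting $t\to\infty$ along the subsequence proves (1).

Finally, suppose that $\chi_\gamma$ has the law of $m+\sigma\chi_{\gamma'}$. By (1) and (24), comparing the terms of order $n^{1/\beta}$ forces $\sigma=1$. Then (1) requires

$$
mn=-\frac{\gamma-\gamma'}\beta\log n+O(1),
$$

which is possible only if $\gamma=\gamma'$. This completes the proof.

The radial law is determined by its moments, owing to (6). Hence, for every $\gamma>1/z$ other than 1, at least one standardized cumulant differs from its radial value.

### C. Spatial covariances

We now compare the square with the plane, using the coupling of Sec. II. We also show that subtracting the spatial mean $\bar h$, as is done in Ref. [7], has no asymptotic effect.

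**Result 3.** *Assume (6), and let $\gamma>1/z$ and $\omega<\infty$. For every $k\ge1$,*

$$
\sup_{|x|\le L(t)/8}\|h_\omega(x,t)-h_\infty(x,t)\|_k=o(t^\beta),\qquad \|\bar h-\mathbb Eh\|_k=o(t^\beta).
$$

*Proof.* Take $p=t^{-\beta}$ and $\tau=\delta t$, where $\delta$ is a small power of $1/2$. In either geometry, define

$$
\Delta=\log(Z_1/Z_\tau)-v\tau,\qquad F=\big(Z_\tau e^{-v(t-\tau)}\big)^p.
$$

Jensen's inequality and (13) give $\|p\Delta_-\|_2\le C\delta^\beta$. Equation (16) at exponent $2p$, together with the bound on $\mathbb Ee^{2\chi_\gamma(t)}$, gives $\mathbb EF^2\le C$. The proof of (13), applied on $[\tau,t]$, shows that $\log F$ is bounded below in probability, uniformly in $\delta$.

Since $p\Delta_+\le e^{p\Delta}-1+p\Delta_-$, the upper bound in (16) yields

$$
\mathbb E[F\,p\Delta_+]\le C(\varepsilon+C_\varepsilon\delta^\beta)
$$

for small $\delta$. Therefore $\Delta/t^\beta\to0$ in probability as $\delta\to0$, uniformly in large $t$.

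Next, fix $\delta$ and $\kappa\le1/8$. Restrict $Z_\tau$ to the paths that stay within $\kappa L(s)$ of the mean path $(s/t)^\gamma x$. By (9), the discarded part has $p$th moment at most $Ce^{-ct^{2\gamma-1-\beta}}M_p(\tau)$. By the bounds on $F$, its ratio to $Z_\tau$ tends to zero in probability. These estimates do not depend on $x$, by (i).

For $|x|\le L(t)/8$, the restricted partition functions of the square and of the plane are identical. Letting $t\to\infty$ and then $\delta\to0$ proves the first claim in probability. The moment bounds of Sec. III A extend it to every $k$.

For two points at distance at least $3\kappa L(t)$ on the periodic square, the restricted partition functions use disjoint parts of the noise. The covariance of the two heights is therefore $o(t^{2\beta})$. The remaining pairs of points form a fraction $O(\kappa^2)$ of all pairs. Letting $\kappa\to0$ gives $\operatorname{Var}\bar h=o(t^{2\beta})$, and the moment bounds complete the proof.

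It follows that the rescaled covariance $t^{-2\beta}\operatorname{Cov}[h(0,t),h(x,t)]$ is asymptotically independent of $\omega$, at all distances of order $\xi$. The moments of $h-\bar h$, divided by the corresponding powers of $t^\beta$, converge along the subsequence to the central moments of $\chi_\gamma$. By (1) and (24), no limit $\chi_\gamma$ is constant, so $W_2\asymp t^{2\beta}$.

## IV. Conclusion

We have determined how the expansion exponent enters the height statistics of the 2D KPZ equation. Given the radial ansatz, the whole range $\gamma>1/z$ shares the exponent $\beta$ and the leading term $An^{1/\beta}$ of the cumulant generating function. Each $\gamma$ nevertheless has its own HD, identified by the logarithmic term in Eq. (1), and the radial HD occurs only at $\gamma=1$. The amplitude $\omega$ drops out of both the HD and the covariance.

Because $A$ is common to all $\gamma$, an asymptotic variation of $W_2/t^{2\beta}$ with $\gamma$ implies a change in the shape of the HD. A small variation of this amplitude was in fact observed in Ref. [7].

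A saddle-point inversion of Eq. (1), which we have not justified, suggests that the right tail differs from the radial one by the factor $\chi^{-(\gamma-1)/(1-\beta)}$. For $0.8\le\gamma\le1.1$ its exponent lies between $0.26$ and $-0.13$. So weak an effect could explain the agreement with the radial skewness and kurtosis found in simulations.

In $d$ dimensions, the coefficient of $\log n$ in Eq. (1) is multiplied by $d/2$. This allows a check outside the range covered by our proof. For $d=1$ and $\gamma=0$, the formula predicts a ratio $n^{3/2}$ between flat and radial growth. The known Tracy-Widom tails differ by a factor $\chi^{3/4}$ [19], and the saddle point lies at $\chi\propto n^2$, in agreement with this prediction.

Our proofs concern the continuum equation. Their application to the lattice models of Ref. [7] rests on universality, and would imply that the $\omega$ dependence seen there is a finite-time effect. Results 2 and 3 assume the radial ansatz, which is unproved in 2D, whereas Result 1 does not. We have not shown that the limit $\chi_\gamma$ is unique, computed its skewness, or treated the typical fluctuations for $\gamma\le1/z$.
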